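\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle_T}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rea}{Re}

\title[Non-vanishing of symmetric cube $L$-functions]{Non-vanishing of symmetric cube $L$-functions for a positive proportion of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

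\begin{document}
\begin{abstract}
Assuming the Riemann hypothesis for symmetric cube $L$-functions, we
prove that $L(1/2,\Sym^3\phi)\ne0$ for a positive proportion of the
Hecke--Maass cusp forms $\phi$ for $\mathrm{SL}_2(\Z)$, ordered by
eigenvalue. The nonzero values that we find have the size predicted by
Keating and Snaith. The proportion is a natural density, and the
Ramanujan conjecture is not assumed. We also prove, unconditionally, a
twisted form of the recent first moment of Huang and S\"odergren, with
a power saving.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In a natural family of $L$-functions with even functional equations,
almost all central values are expected to be nonzero. A positive
proportion is usually obtained by evaluating two mollified moments.
This is possible only when the conductors are small compared with the
number of forms, and for symmetric powers of $\mathrm{GL}_2$ forms
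that condition fails very quickly.

For the standard $L$-functions of holomorphic forms, Iwaniec and
Sarnak~\cite{IS} proved that a positive proportion of the central
values are nonzero. For even Maass forms, see Balkanova, Huang, and
S\"odergren~\cite{BHS}. Khan~\cite{Khan} obtained a positive proportion
for symmetric squares in the weight aspect, and Balkanova and
Frolenkov~\cite{BF} treated symmetric squares of Maass forms in short
spectral intervals.

Much less is known for the symmetric cube, which is automorphic on
$\mathrm{GL}_4$ by Kim and Shahidi~\cite{KS}. Ginzburg, Jiang, and
Rallis~\cite{GJR} related its central value to a period of cubic theta
functions. Using this, Hoffstein, Jung, and Lee~\cite{HJL} found
infinitely many Maass forms over $\mathbb Q(\sqrt{-3})$ for which the
value is nonzero. G\"ulo\u{g}lu~\cite{Gul} and Ricotta and
Royer~\cite{RR} computed one-level densities for symmetric powers of
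holomorphic forms. For the cube, their Fourier supports are too small
to imply non-vanishing.

Recently, Huang and S\"odergren~\cite{HS} evaluated the first moment of
$L(1/2,\Sym^3\phi)$ over Maass forms for $\mathrm{SL}_2(\Z)$. Their
Corollary~1.2 gives $\gg T^{10/9-\eps}$ nonzero values among the
$\asymp T^2$ forms with spectral parameter at most $T$. Under the
Riemann hypothesis, their moment and the Lindel\"of bound give
$\gg T^{2-\eps}$. We show that the same hypothesis gives the correct
order $T^2$.

Let $\B$ be an orthogonal basis of Hecke--Maass cusp forms for
$\mathrm{SL}_2(\Z)$, containing both even and odd forms. A form
$\phi\in\B$ has Laplace eigenvalue $1/4+t_\phi^2$, with $t_\phi>0$, and
real Hecke eigenvalues $\lambda_\phi(n)$. Writing
$\lambda_\phi(p)=z_p+z_p^{-1}$, we have
\[
 L(s,\Sym^3\phi)=\prod_p\prod_{\nu=\pm1,\pm3}(1-z_p^\nu p^{-s})^{-1}
 \qquad(\Rea s>1).
\]
We abbreviate $L(1/2,\Sym^3\phi)$ to $L_\phi$. Weyl's law states that
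$\#\{\phi\in\B:t_\phi\le T\}\sim T^2/12$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume the Riemann hypothesis for $L(s,\Sym^3\phi)$ for every
$\phi\in\B$. Then
\[
 \liminf_{T\to\infty}
 \frac{\#\{\phi\in\B:t_\phi\le T,\ L(1/2,\Sym^3\phi)\ne0\}}
      {\#\{\phi\in\B:t_\phi\le T\}}>0.
\]
More precisely, there is an absolute constant $K$ such that, for large
$T$, there are $\gg T^2$ forms with $t_\phi\le T$ for which
\begin{equation}\label{eq:size}
 L_\phi>0,\qquad
 \left|\log L_\phi+\tfrac12\log\log t_\phi\right|
 \le K\sqrt{\log\log t_\phi}.
\end{equation}
\end{theorem}

The centering and the scale in \eqref{eq:size} are those of the
Keating--Snaith conjecture~\cite{KeS} for an even orthogonal family.
No hypothesis on any other $L$-function is used. The proportion is very
small and we do not compute it. We also do not separate the even forms
from the odd forms.

The arithmetic input is unconditional. Put
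\[
 \delta=\frac1{1000},\qquad \Delta=T^{1-\delta},\qquad
 g(t)=g_T(t)=e^{-(t-T)^2/\Delta^2}+e^{-(t+T)^2/\Delta^2},
\]
and
\[
 \alpha_\phi=\frac2{L(1,\Sym^2\phi)},\qquad
 \Omega=\frac1{\pi^2}\int_\R t\tanh(\pi t)g(t)\,dt\asymp T\Delta.
\]
For a function $F$ on $\B$, define
\begin{equation}\label{eq:average}
 \avg{F}=\frac1\Omega\sum_{T/2\le t_\phi\le2T}
          \alpha_\phi\,g(t_\phi)F(\phi).
\end{equation}

\begin{theorem}[Twisted first moment]\label{thm:twisted}
Uniformly in integers $\ell\ge1$,
\[
 \avg{L_\phi\lambda_\phi(\ell)}
 =2\mathfrak m(\ell)+O(\ell^2T^{-1/10}),
 \qquad
 \mathfrak m(\ell)=\zeta(2)\sum_{n_1^3n_2^2n_3^3=\ell}
       \frac{\mu^2(n_3)}{\sqrt{n_1n_2^2n_3^3}}.
\]
\end{theorem}

The case $\ell=1$ is contained in \cite[Theorem~1.1]{HS}, which has a
better error term and allows shorter intervals. Huang and S\"odergren
remark that their argument extends to twists, but do not carry this
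out. We give a proof, without optimizing the exponents.

\subsection{Method of proof}

Theorem~\ref{thm:twisted} is proved by the method of \cite{HS}. After
the Kuznetsov formula and Poisson summation, the stationary phase is a
cubic polynomial with rational coefficients. It can therefore be
treated as part of a complete exponential sum, in which there is
further cancellation. Since any power saving is enough for us, we
evaluate this sum only at primes that divide the modulus once and do
not divide the twist. Parseval's identity controls the moduli for which
the remaining part is large.

For Theorem~\ref{thm:main}, we use the conditional upper bound of
Soundararajan~\cite{Sound} and Chandee~\cite{Chandee} for
$\log|L_\phi|$, together with Harper's division of the primes into
blocks~\cite{Harper}. The mollifier is a product of truncated
exponentials, as in Radziwi\l\l{} and Soundararajan~\cite{RS}. Lester
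and Radziwi\l\l{}~\cite{LR} and David, Florea, and Lal\'in~\cite{DFL}
used such mollifiers to obtain positive proportions from upper bounds
for higher mollified moments. We use the variant of Hong~\cite{Hong},
in which the mollified value is bounded pointwise on a good set and
only its first absolute moment is estimated elsewhere.

Without the Ramanujan conjecture, the higher prime powers in the bound
for $\log|L_\phi|$ cannot be discarded. We majorize them by a
polynomial in $\lambda_\phi(p)$ and include that polynomial in the
mollifier. The first block is made so short that the Kim--Sarnak bound
controls it for every form.

Section~\ref{sec:prelim} contains the spectral tools and the estimate
needed to remove the weights $\alpha_\phi$. We prove
Theorem~\ref{thm:twisted} in Section~\ref{sec:first} and
Theorem~\ref{thm:main} in Section~\ref{sec:mollifier}. The Riemann
hypothesis enters only through Lemma~\ref{lem:log}.

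\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard bounds}

We write $e(x)=e^{2\pi ix}$. The number $\eps>0$ is small compared with
$\delta$ and may change between occurrences. A quantity is negligible
if it is $O_B(T^{-B})$ for every $B$. The bound of Kim and
Sarnak~\cite[Appendix~2]{Kim} is
\begin{equation}\label{eq:KS}
 \max(|z_p|,|z_p|^{-1})\le p^{7/64}.
\end{equation}
In particular, $\lambda_\phi(n)\ll n^{1/2}$. Weil's bound for
Kloosterman sums is
\begin{equation}\label{eq:Weil}
 |S(m,n;c)|\le d(c)(m,n,c)^{1/2}c^{1/2}.
\end{equation}
The convexity bound holds uniformly in $\phi$ for the symmetric square
and cube; see \cite{Li}. Thus $L_\phi\ll t_\phi^{1+\eps}$.

The weights $\alpha_\phi$ grow at most polynomially, and $g$ decays
rapidly away from $\pm T$. Hence, for functions of polynomial size, the
condition $T/2\le t_\phi\le2T$ in \eqref{eq:average} may be dropped
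with negligible error.

\subsection{The approximate functional equation and the trace formula}

Put
\begin{equation}\label{eq:V}
 V(n,t)=\frac1{2\pi i}\int_{(3)}
 \left(\frac{3(1+t^2)}{4\pi^2n}\right)^se^{s^2}\frac{ds}s.
\end{equation}
For real $t$ and every $B>0$, moving the contour gives
\[
 V(n,t)\ll_B\left(\frac{1+t^2}n\right)^B,\qquad
 V(n,t)=1+O_B\left(\left(\frac n{1+t^2}\right)^B\right).
\]

\begin{lemma}[{\cite[Lemmas~2.3 and~2.4]{HS}}]\label{lem:afe}
The Dirichlet coefficients of $L(s,\Sym^3\phi)$ are
\begin{equation}\label{eq:coeff}
 A_\phi(n)=\sum_{n_1n_2^2n_3^3n_4^4=n}
            \mu^2(n_3)\lambda_\phi(n_1^3n_2^2n_3^3).
\end{equation}
This is a formal identity in the Satake parameters. For
$t_\phi\asymp T$,
\[
 L_\phi=2\sum_{n\ge1}\frac{A_\phi(n)}{\sqrt n}V(n,t_\phi)
        +O(T^{-1+\eps}).
\]
\end{lemma}

Let $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$. We use the Kuznetsov formula,
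normalized as in \cite[Lemma~2.6]{HS}, with the test functions
$G(t)=g(t)V(y,t)$. It reads
\begin{align}\label{eq:Kuz}
 &\sum_{\phi\in\B}\alpha_\phi\lambda_\phi(m)\lambda_\phi(n)G(t_\phi)
 +\frac1\pi\int_\R
   \frac{\tau_{it}(m)\tau_{it}(n)}{|\zeta(1+2it)|^2}G(t)\,dt\notag\\
 &\qquad=\frac{1_{m=n}}{\pi^2}\int_\R t\tanh(\pi t)G(t)\,dt
 +\sum_{c\ge1}\frac{S(m,n;c)}c
   \mathcal H\!\left(\frac{4\pi\sqrt{mn}}c,y\right),
\end{align}
where
\[
 \mathcal H(x,y)=\frac{2i}\pi\int_\R
 \frac{tJ_{2it}(x)}{\cosh(\pi t)}g(t)V(y,t)\,dt.
\]

\begin{lemma}[{\cite[Lemma~3.2]{HS}}]\label{lem:Bessel}
Let $1\ll y\ll T^{2+\eps}$ and $B>0$. If $0<x\le T^{1-\eps}\Delta$, then
$\mathcal H(x,y)\ll T^{-B}\min(1,x^{2/3})$. If
$x\gg T^{1-\eps}\Delta$, then
\[
 \mathcal H(x,y)=\frac{T\Delta}{\sqrt x}\sum_\pm W_\pm(x,y)
 \exp\left(\pm i\Bigl(x-\frac{2T^2}x\Bigr)\right)+O(T^{-B}),
\]
where $(x\partial_x)^j(y\partial_y)^kW_\pm\ll_{j,k}T^\eps$.
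\end{lemma}

The factor $x^{2/3}$ is obtained by taking a weighted geometric mean of
the negligible bound in the cited lemma and the estimate
$\mathcal H(x,y)\ll T^{O(1)}x^{3/4}$ for $x\le1$, which immediately
precedes it. Together with \eqref{eq:Weil}, it shows that the moduli in
the first range contribute negligibly to \eqref{eq:Kuz} whenever
$mn\le T^{O(1)}$.

\subsection{Averages of polynomials in the Hecke eigenvalues}

\begin{lemma}\label{lem:orthog}
If $mn\le T^{9/2}$, then
$\avg{\lambda_\phi(m)\lambda_\phi(n)}=1_{m=n}+O(T^{-1/2})$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:Kuz} with $y=1$. In the cuspidal and diagonal terms,
$V(1,t)$ may be replaced by one. The continuous spectrum contributes
$O(\Delta T^\eps)$. By Lemma~\ref{lem:Bessel}, only the moduli
$c\ll T^{1/4+\delta+\eps}$ matter, and each contributes
$O(T^\eps(T\Delta)^{1/2})$. Division by $\Omega$ gives the result.
\end{proof}

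Let $\vartheta_p$ be independent angles with density
$(2/\pi)\sin^2\vartheta$ on $[0,\pi]$, and define a multiplicative
function $X$ by $X(p^k)=\sin((k+1)\vartheta_p)/\sin\vartheta_p$.
The variables $X(n)$ are orthonormal and satisfy the Hecke relations.
We write $\E$ for expectation in this model.

A polynomial in indeterminates $\lambda(p)$ has a unique expansion
$F=\sum_nb_n\lambda(n)$, where
\[
 \lambda(m)\lambda(n)=\sum_{d\mid(m,n)}\lambda(mn/d^2).
\]
We evaluate $F$ either at $\lambda=\lambda_\phi$ or at $\lambda=X$.
Define
\[
 \norm F=\sum_n|b_n|\rho(n),\qquad \rho(n)=\sum_{ab=n}(a/b)^2.
\]
The positive function $\rho$ satisfies the Hecke relations, and
$n^2\le\rho(n)\le2n^2$. Consequently
\begin{equation}\label{eq:norm}
 \norm{F_1F_2}\le\norm{F_1}\norm{F_2},\qquad
 \sum_n|b_n|n^2\le\norm F.
\end{equation}
Using Lemma~\ref{lem:orthog} for $n\le T^{9/2}$ and
$\lambda_\phi(n)\ll n^{1/2}$ for larger $n$, we obtain
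\begin{equation}\label{eq:transfer}
 \avg F=\E F+O(\norm F\,T^{-1/2})
\end{equation}
for every such polynomial.

\subsection{The harmonic weight}

For $\mathcal A\subset\B$, put $\mu_T(\mathcal A)=\avg{1_{\mathcal A}}$.
The total mass of $\mu_T$ is $1+o(1)$.

\begin{lemma}\label{lem:weight}
We have
\[
 \lim_{\beta\to0^+}\limsup_{T\to\infty}
 \mu_T\{\phi:L(1,\Sym^2\phi)\le\beta\}=0.
\]
\end{lemma}
\begin{proof}
Put $D_\phi=L(1,\Sym^2\phi)/\zeta(2)$ and $y=T^{11/10}$. Then
\[
 \sum_{n\ge1}\frac{\lambda_\phi(n^2)}ne^{-n/y}
 =\frac1{2\pi i}\int_{(1)}
   \frac{L(1+s,\Sym^2\phi)}{\zeta(2+2s)}\Gamma(s)y^s\,ds.
\]
Move the line to $\Rea s=-1/2+\eps$. By convexity, the right side is
$D_\phi+O(T^{1/2+\eps}y^{-1/2})=D_\phi+o(1)$ for $t_\phi\asymp T$.
The terms with $n>T^{9/8}$ on the left are negligible. For a fixed
positive integer $B$, Lemma~\ref{lem:orthog} therefore gives
\[
 \biggl\langle\Bigl|D_\phi-\sum_{n\le B}\frac{\lambda_\phi(n^2)}n
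 \Bigr|^2\biggr\rangle_T\le\frac1B+o(1).
\]
By \eqref{eq:transfer} and the method of moments, the finite sum
converges in distribution to $\sum_{n\le B}X(n^2)/n$. Letting
$B\to\infty$, we see that $D_\phi$ converges in distribution to the
$L^2$-convergent series $D=\sum_nX(n^2)/n$.

The subsum of $D$ over integers with no prime factor exceeding $u$ is
\[
 \prod_{p\le u}\frac{1+p^{-1}}{|1-e^{2i\vartheta_p}p^{-1}|^2}
 =\exp\sum_{p\le u}\left(\frac{X(p^2)}p+O(p^{-2})\right).
\]
As $u\to\infty$, this tends to $D$ in $L^2$. The series in the exponent
converges almost surely by Kolmogorov's theorem. Hence $D>0$ almost
surely, and the lemma follows.
\end{proof}

\section{Twisted first moment}\label{sec:first}

\subsection{The complete exponential sum}

Let $\ell,r,c$ be positive integers. Write $c=c_0c_1$, where $c_1$ is
the product of the primes that divide $c$ exactly once and do not
divide $6\ell r$. Put $Q=27\ell rc$, and define
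\[
 \mathcal K(m)=\sum_{a\bmod c}S(\ell,ra^3;c)e\Bigl(\frac{ma}c\Bigr),
 \qquad
 \mathfrak S(k)=\sum_{m\bmod Q}\mathcal K(m)
                 e\Bigl(\frac{km-m^3}Q\Bigr).
\]
The two Gauss summations in the next proof are those described in
\cite[Section~1.4]{HS} for $\ell=1$.

\begin{lemma}\label{lem:complete}
For every integer $k$, we have
$\mathfrak S(k)\ll\ell r\,c_0^{3/2}c^{3/2+\eps}$.
\end{lemma}
\begin{proof}
Put $b=\ell r$, open the Kloosterman sum, and apply the Chinese
remainder theorem. The factor belonging to the modulus $27bc_0$ has at
most $27bc_0^3$ terms. The factor belonging to a prime $p\mid c_1$ is
\[
 G=\sum_{m,a\in\F_p}\sum_{x\in\F_p^\times}
 \psi\left(\frac\ell x+ra^3x+ma+\kappa m-\frac{m^3}{27b}\right),
\]
where $\psi$ is a nontrivial additive character and $\kappa\in\F_p$.
It suffices to prove that $|G|\le6p^{3/2}$.

For $a\ne0$, the substitution $x=y/(ra^2)$ gives
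\[
 \sum_{x\ne0}\psi(\ell/x+ra^3x)=\sum_{y\ne0}\psi(ba^2/y+ay).
\]
For $a=0$, the two sides are $-1$ and $p-1$. Using the right side for
all $a$ thus changes $G$ by $p\sum_m\psi(\kappa m-m^3/(27b))$, which
has modulus at most $2p^{3/2}$ by Weil's theorem.

Let $\chi$ be the quadratic character of $\F_p$, and put
$\tau=\sum_u\chi(u)\psi(u)$. Summing over $a$ in the modified sum gives
\[
 \tau\sum_{m}\sum_{y\ne0}\chi(by)\,
 \psi\left(\kappa m-\frac{27y(y+m)^2+4m^3}{108b}\right).
\]
Now $27y(y+m)^2+4m^3=(3y+m)^2(3y+4m)$. With $z=m+3y$, the argument of
$\psi$ becomes
\[
 \kappa z-\frac{z^3}{27b}+y\left(\frac{z^2}{12b}-3\kappa\right).
\]
The sum over $y$ is again a Gauss sum, and we obtain
\[
 \tau^2\chi(b)\sum_{z\in\F_p}
 \chi\left(\frac{z^2}{12b}-3\kappa\right)
 \psi\left(\kappa z-\frac{z^3}{27b}\right).
\]
If $\kappa\ne0$, Weil's bound for mixed character sums
\cite[Chapter~II, Theorem~2G]{Schmidt} shows that the $z$-sum has
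modulus at most $4\sqrt p$. If $\kappa=0$, it is, up to sign, a cubic
exponential sum with one term removed, and the same bound holds. Since
$|\tau|^2=p$, this proves the claim.
\end{proof}

\subsection{Kloosterman sums along the cubes}

Put $Z=T^{2\delta}$.

\begin{proposition}\label{prop:cubes}
Let $w$ be smooth and supported in $[1,2]$, with $w^{(j)}\ll_jZ^j$ for
$j\ge0$. Suppose that
\[
 \ell\le T,\qquad N\ge\tfrac12,\qquad rN\le T^{2+\eps},\qquad
 Y:=\frac{\sqrt{\ell r}\,N^{3/2}}c\ge\frac{T^2}Z.
\]
Then the sum
\[
 \Sigma_c=\sum_{n\ge1}S(\ell,rn^3;c)\,w\Bigl(\frac nN\Bigr)
 e\Bigl(\pm\frac{2\sqrt{\ell r}\,n^{3/2}}c\Bigr)
\]
satisfies
\begin{equation}\label{eq:cubes}
 \Sigma_c\ll T^\eps Z^3\ell^{1/2}cY^{1/2}
 \min\left(1,\frac{\ell^{1/2}r\,c_0^{3/2}}{c^{1/2}}\right).
\end{equation}
\end{proposition}
\begin{proof}
Kloosterman sums are real, so it is enough to treat the positive sign.
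Put $H=3\sqrt{\ell rN}$. The hypotheses give
\begin{equation}\label{eq:sizes}
 NH=3cY,\qquad c\ll T^\eps ZH,\qquad c\le Y,
\end{equation}
the last because $H\ll T^{3/2+\eps}$. Poisson summation modulo $c$
gives
\[
 \Sigma_c=\frac Nc\sum_{m\in\Z}\mathcal K(m)I(m/H),\qquad
 I(u)=\int_1^2w(v)e\bigl(Y(2v^{3/2}-3uv)\bigr)\,dv.
\]
If $u\notin[1/2,2]$, integration by parts gives
$I(u)\ll_B(Z/(Y(1+|u|)))^B$, and these terms are negligible. For
$u\in[1/2,2]$, the stationary point is $v=u^2$. Stationary phase
\cite[Theorem~7.7.5]{Hor} gives, uniformly in this range,
\begin{equation}\label{eq:phase}
 I(u)=e\Bigl(\frac18-Yu^3\Bigr)
      \Bigl(\frac{2u}{3Y}\Bigr)^{1/2}w(u^2)+O(Z^2Y^{-1}).
\end{equation}
In particular, $I(u)\ll Y^{-1/2}$.

By Parseval's identity and \eqref{eq:Weil},
\[
 \sum_{m\bmod c}|\mathcal K(m)|^2
 =c\sum_{a\bmod c}|S(\ell,ra^3;c)|^2\le\ell\,d(c)^2c^3.
\]
Cauchy's inequality and \eqref{eq:sizes} now give
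\[
 \frac Nc\sum_{H/2\le m\le2H}|\mathcal K(m)|
 \ll T^\eps\ell^{1/2}N(c+H)\ll T^\eps Z\ell^{1/2}cY.
\]
This proves the first bound in \eqref{eq:cubes}. It also shows that the
error in \eqref{eq:phase} contributes $O(T^\eps Z^3\ell^{1/2}c)$.
That is within the second bound, since $c\le Y$.

For the main term of \eqref{eq:phase}, note that $Y(m/H)^3=m^3/Q$.
The function $\mathcal K(m)e(-m^3/Q)$ has period $Q$. By completion,
its sum over any subinterval of $[H/2,2H]$ is
\[
 \ll\left(\frac HQ+\log Q\right)\max_k|\mathfrak S(k)|
 \ll T^\eps Z\,\frac Hc\,\ell r\,c_0^{3/2}c^{3/2},
\]
where we used \eqref{eq:sizes} and Lemma~\ref{lem:complete}. The
function $u^{1/2}w(u^2)$ has total variation $O(Z)$. By partial
summation, the main term therefore contributes
\[
 \ll T^\eps Z^2\frac{NH}{c^2Y^{1/2}}\,\ell r\,c_0^{3/2}c^{3/2}
 \ll T^\eps Z^2cY^{1/2}\,\frac{\ell r\,c_0^{3/2}}{c^{1/2}}.
\]
This proves the second bound.
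\end{proof}

\subsection{The twisted first moment}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
For $\ell>T$, the assertion follows from $L_\phi\ll T^{1+\eps}$,
$\lambda_\phi(\ell)\ll\ell^{1/2}$, and $\mathfrak m(\ell)\ll\ell^\eps$.
Suppose that $\ell\le T$, and insert Lemma~\ref{lem:afe}. Its error
term is admissible.

Write $r=n_2^2n_3^3$. Split the variable $n_1$ by a smooth partition of
unity into pieces supported in $[N,2N]$, where $N\ge1/2$ runs through
powers of $\sqrt2$. By the decay of $V$, we may discard the pieces with
$Nrn_4^4>T^{2+\eps}$. Extend the spectral sum to all of $\B$, and apply
\eqref{eq:Kuz} with indices $\ell$ and $rn_1^3$ and with
$y=n_1rn_4^4$. In the diagonal and continuous terms, the discarded
pieces can then be restored with negligible error.

On the diagonal, $rn_1^3=\ell$, and so $n_1r\le T$. Moving the line in
\eqref{eq:V} to $\Rea s=-1/5$ gives
\[
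 \sum_{n_4\ge1}\frac{V(n_1rn_4^4,t)}{n_4^2}=\zeta(2)+O(T^{-1/5})
 \qquad(|t|\asymp T).
\]
After division by $\Omega$, the diagonal is therefore
$2\mathfrak m(\ell)+O(T^{-1/5+\eps})$.

In the continuous term, \eqref{eq:coeff} turns the sum over
$n_1,\ldots,n_4$ into
\[
 \frac1{2\pi i}\int_{(3)}\prod_{\nu=\pm1,\pm3}
 \zeta(\tfrac12+s+i\nu t)
 \left(\frac{3(1+t^2)}{4\pi^2}\right)^se^{s^2}\frac{ds}s.
\]
For $|t|\asymp T$, move the line to $\Rea s=\eps$. The residues are
negligible because of the factor $e^{s^2}$, and Weyl's bound for
$\zeta$ shows that the integral is $O(T^{2/3+\eps})$. The normalized
continuous term is thus $O(T^{-1/3+\eps})$.

It remains to bound the Kloosterman term. Fix $n_2,n_3,n_4,N$, and
define $Y$ as in Proposition~\ref{prop:cubes}. The first argument of
$\mathcal H$ is $x=4\pi Y(n_1/N)^{3/2}$. By Lemma~\ref{lem:Bessel}, we
may assume that $Y\gg T^{1-\eps}\Delta$. In particular $Y\ge T^2/Z$,
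that is,
\[
 c\le R:=Z\sqrt{\ell r}\,N^{3/2}T^{-2}.
\]
Since $T^2/x\ll Z$, the factor $\exp(\mp2iT^2/x)$ may be absorbed,
together with $T^{-\eps}W_\pm$ and the other smooth factors, into a
weight $w$ of the kind allowed in Proposition~\ref{prop:cubes}. This
weight depends on $c$. After division by $\Omega$, the contribution of
our piece is
\begin{equation}\label{eq:piece}
 \ll\frac{T^\eps}{n_4^2\sqrt{rN}}
      \sum_{c\le R}\frac{|\Sigma_c|}{cY^{1/2}}
 \ll\frac{T^\eps Z^3\ell^{5/8}r^{1/4}}{n_4^2\sqrt{rN}}
      \sum_{c\le R}c_0^{3/8}c^{-1/8},
\end{equation}
where we used $\min(1,u)\le u^{1/4}$ in \eqref{eq:cubes}.

Every prime factor of $c_0$ either divides $6\ell r$ or occurs at least
twice in $c_0$. Hence
\[
 \sum_{c\le R}c_0^{3/8}c^{-1/8}
 \ll R^{7/8}\sum_{c_0}c_0^{-5/8}\ll T^\eps R^{7/8}.
\]
Since $N\le T^{2+\eps}/r$, the right side of \eqref{eq:piece} is
\[
 \ll n_4^{-2}Z^4\ell^{17/16}r^{3/16}N^{13/16}T^{-7/4+\eps}
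 \ll n_4^{-2}r^{-5/8}\ell^{17/16}T^{-1/8+8\delta+\eps}.
\]
The sums over $n_2,n_3,n_4$ converge, and there are $O(\log T)$ values
of $N$. As $1/8-8\delta>1/10$, the theorem follows.
\end{proof}

\subsection{The arithmetic factor}

In the random model, put
\[
 \mathcal L_p=\prod_{\nu=\pm1,\pm3}
 (1-e^{i\nu\vartheta_p}p^{-1/2})^{-1}>0.
\]

\begin{corollary}\label{cor:model}
If $F$ is a polynomial in the variables $\lambda(p)$ with $p\le x$, then
\[
 \avg{L_\phi F}
 =2\prod_{p>x}(1-p^{-2})^{-1}\,
   \E\Bigl(F\prod_{p\le x}\mathcal L_p\Bigr)
  +O(\norm F\,T^{-1/10}).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:coeff} and the orthonormality of the $X(p^k)$,
\[
 \E\bigl(\mathcal L_pX(p^k)\bigr)
 =(1-p^{-2})^{-1}
  \sum_{\substack{a,b\ge0,\ c\in\{0,1\}\\3a+2b+3c=k}}p^{-(a+2b+3c)/2}.
\]
The product of these expressions over all $p$, with $k=v_p(\ell)$, is
$\mathfrak m(\ell)$. Now apply Theorem~\ref{thm:twisted} to each term
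of $F$, and use \eqref{eq:norm}.
\end{proof}

\section{Mollifier}\label{sec:mollifier}

From now on we assume the hypothesis of Theorem~\ref{thm:main}, and all
forms satisfy $T/2\le t_\phi\le2T$. We fix a small $\theta>0$ and take
$T$ large in terms of $\theta$. The letter $C$ denotes an absolute
constant, not always the same. Implied constants do not depend on
$\theta$ unless this is indicated.

\subsection{Parameters, prime powers, and the mollifier}

Let $J$ be the least integer with $T^{\theta e^{-J}}\le(\log T)^{1/2}$.
For $0\le j\le J$, put
\[
 \theta_j=\theta e^{j-J},\qquad x_j=T^{\theta_j},\qquad
 k_j=2\lceil\theta_j^{-3/4}\rceil.
\]
Then
\begin{equation}\label{eq:parameters}
 \begin{gathered}
 (\log T)^{1/(2e)}<x_0\le(\log T)^{1/2},\qquad
 \theta_0\asymp\frac{\log\log T}{\log T},\\
 J\ll\log\log T,\qquad
 \sum_{j=0}^J\theta_jk_j\le20\theta^{1/4}.
 \end{gathered}
\end{equation}
Let $I_0$ be the set of primes up to $x_0$, and let $I_i$ be the set of
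primes in $(x_{i-1},x_i]$ for $i\ge1$. The sums
$\sigma_i=\sum_{p\in I_i}1/p$ satisfy $\sigma_0\ll\log\log\log T$ and
$\sigma_i\le2$ for $i\ge1$.

Define
\[
 \eta_x(n)=n^{-1/\log x}\max\left(0,1-\frac{\log n}{\log x}\right),
\]
so that
\begin{equation}\label{eq:eta}
 0\le1-\eta_x(n)\le\min\left(1,\frac{2\log n}{\log x}\right).
\end{equation}
For $0\le i\le j\le J$, consider the polynomial
\[
 \mathcal P_{i,j}=\sum_{p\in I_i}\left(
 \eta_{x_j}(p)\frac{\lambda(p^3)}{\sqrt p}
 +\eta_{x_j}(p^2)\frac{\lambda(p^6)-\lambda(p^4)+\lambda(p^2)}{2p}
 +\frac{12\lambda(p)^{10}}{p^{3/2}}\right).
\]
Our mollifier is
\begin{equation}\label{eq:mollifier}
 M=(\log x_J)^{1/2}\prod_{i=0}^JE_{k_i}(-\mathcal P_{i,J}),
 \qquad E_k(u)=\sum_{v=0}^k\frac{u^v}{v!}.
\end{equation}
For even $k$, the polynomial $E_k$ is positive on $\R$. Thus $M>0$.

The term of $\mathcal P_{i,j}$ indexed by $p$ has norm $O(p^{37/2})$.
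Since $x_0\to\infty$, \eqref{eq:norm} gives
\begin{equation}\label{eq:norms}
 \norm{10\mathcal P_{i,j}}\le x_i^{20},\qquad
 \norm{E_{k_i}(\pm\mathcal P_{i,j})}\le x_i^{21k_i}.
\end{equation}
We take $\theta$ small enough that $42\sum_i\theta_ik_i\le1/100$.

\begin{lemma}\label{lem:log}
There is an absolute constant $A>0$ such that, for $0\le j\le J$,
\[
 |L_\phi|\le(\log x_j)^{-1/2}
 \exp\biggl(\sum_{i=0}^j\mathcal P_{i,j}(\phi)+\frac A{\theta_j}\biggr).
\]
\end{lemma}
\begin{proof}
The completed $L$-function is entire, has analytic conductor
$\asymp T^4$, and has gamma parameters with nonnegative real parts
\cite[Lemma~2.1]{HS}. Put $a(p^k)=\sum_{\nu=\pm1,\pm3}z_p^{\nu k}$.
Under the Riemann hypothesis, \cite[Theorem~2.1]{Chandee}, with its
parameter $\lambda$ equal to one, gives
\[
 \log|L_\phi|\le\sum_{p^k\le x}\frac{a(p^k)\eta_x(p^k)}{kp^{k/2}}
 +O\left(\frac{\log T}{\log x}\right)\qquad(e^2\le x\le T).
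\]
We take $x=x_j$. The first two coefficients are
\[
 a(p)=\lambda_\phi(p^3),\qquad
 a(p^2)=\lambda_\phi(p^6)-\lambda_\phi(p^4)+\lambda_\phi(p^2)-1.
\]
By \eqref{eq:eta} and Mertens' estimates, the constant $-1$ contributes
$-\frac12\log\log x+O(1)$.

For the higher powers, put $\varrho=\max(|z_p|,|z_p|^{-1})$. Since
$\lambda_\phi(p)$ is real, either $\varrho=1$ or
$\varrho\le|\lambda_\phi(p)|$. Also $\varrho^3p^{-1/2}\le2^{-11/64}$ by
\eqref{eq:KS}. Hence
\[
 \sum_{k\ge3}\frac{|a(p^k)|}{kp^{k/2}}
 \le\frac43\cdot\frac{\varrho^9p^{-3/2}}{1-2^{-11/64}}
 \le\frac{12(1+\lambda_\phi(p)^{10})}{p^{3/2}}.
\]
Summing over $p\le x$ proves the lemma.
\end{proof}

\subsection{Estimates in the random model}

Put $\mathcal F_i=\prod_{p\in I_i}\mathcal L_p$. In the model, each of
$\mathcal P_{i,j}$ and $\log\mathcal F_i$ is a sum over $p\in I_i$ of
independent real terms of size $O(p^{-1/2})$ and mean $O(p^{-1})$. If
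$U$ denotes any one of these sums, Hoeffding's lemma gives
\begin{equation}\label{eq:exp-moment}
 \E e^{t|U|}\le2e^{C(1+t^2)\sigma_i}\qquad(t\ge0).
\end{equation}
Using $|U|^m\le m!\,t^{-m}e^{t|U|}$ with $t=\sqrt m$, we deduce that
\begin{equation}\label{eq:high-moment}
 \E|U|^m\le(Cm)^{m/2}\qquad(i\ge1,\ m\ge1).
\end{equation}

For real $u$, comparison of power series gives
\begin{equation}\label{eq:Taylor}
 |E_k(u)|\le e^{|u|},\qquad |E_k(u)-e^u|\le2^{-k}e^{2|u|}.
\end{equation}
In particular,
\begin{equation}\label{eq:Taylor-small}
 |e^{-u}E_k(u)-1|\le(3/4)^k\qquad(|u|\le k/10).
\end{equation}
For any given absolute constant $C$, we have
\begin{equation}\label{eq:errors}
 \sum_{i=0}^J(3/4)^{k_i}e^{C(1+\sigma_i)}\le\frac14
\end{equation}
when $\theta$ is small and $T$ is large. Indeed, the term $i=0$ tends
to zero by \eqref{eq:parameters}. In the other terms $\sigma_i\le2$ and
$k_i\ge\theta^{-3/4}e^{3(J-i)/4}$.

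\subsection{The good set and the exceptional sets}

Call block $i$ regular for $\phi$ if
$|\mathcal P_{i,j}(\phi)|\le k_i/10$ for all $j$ with $i\le j\le J$.
By \eqref{eq:KS}, each term of $\mathcal P_{0,j}(\phi)$ is $O(1)$. Thus
$\mathcal P_{0,j}(\phi)\ll(\log T)^{1/2}=o(k_0)$, and block $0$ is
regular for every form.

Let $\mathcal G$ be the set of forms for which all blocks are regular.
For $1\le n\le J$, let $\mathcal E_n$ be the set of forms whose first
irregular block is $n$. By \eqref{eq:Taylor-small} and
\eqref{eq:errors},
\begin{equation}\label{eq:M-good}
 \frac12\le M(\phi)(\log x_J)^{-1/2}
 \exp\biggl(\sum_{i=0}^J\mathcal P_{i,J}(\phi)\biggr)\le2
 \qquad(\phi\in\mathcal G).
\end{equation}
Lemma~\ref{lem:log} with $j=J$ then gives
\begin{equation}\label{eq:pointwise}
 |L_\phi|M(\phi)\le2e^{A/\theta}\qquad(\phi\in\mathcal G).
\end{equation}

\begin{proposition}\label{prop:exceptional}
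If $\theta$ is sufficiently small, then
\[
 \sum_{n=1}^J\avg{|L_\phi|M\,1_{\mathcal E_n}}
 \ll e^{-1/\theta}+T^{-1/4}.
\]
\end{proposition}
\begin{proof}
Put $s_n=\lfloor1/(1000\theta_n)\rfloor$. For $n\le u\le J$, define
\[
 \mathcal R_{n,u}
 =\left(\frac{10\mathcal P_{n,u}}{k_n}\right)^{2s_n}
  \prod_{i<n}E_{k_i}(\mathcal P_{i,n-1})
  \prod_{i=0}^JE_{k_i}(-\mathcal P_{i,J}).
\]
This polynomial is nonnegative at every form. If $\phi\in\mathcal E_n$,
its first factor is at least one for some $u$. Apply
Lemma~\ref{lem:log} with $j=n-1$, and use \eqref{eq:Taylor-small} in
the regular blocks $i<n$. This gives
\begin{equation}\label{eq:majorant}
 |L_\phi|M\,1_{\mathcal E_n}
 \le2e^{(J-n+1)/2}e^{eA/\theta_n}\sum_{u=n}^J\mathcal R_{n,u}.
\end{equation}

By \eqref{eq:norms}, $\norm{\mathcal R_{n,u}}\le T^{1/20}$. Hence
\eqref{eq:transfer} gives
$\avg{\mathcal R_{n,u}}=\E\mathcal R_{n,u}+O(T^{-9/20})$. The
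coefficient in \eqref{eq:majorant} is $T^{o(1)}$ by
\eqref{eq:parameters}, so these errors contribute $O(T^{-1/4})$ in
total. The expectation $\E\mathcal R_{n,u}$ is a product over the
blocks, which we estimate in turn.

Let $i<n$. In $\mathcal P_{i,n-1}-\mathcal P_{i,J}$, the terms
containing $\lambda(p)^{10}$ cancel. By \eqref{eq:eta}, the remaining
term at $p$ has mean zero and size $O(\log p/(\sqrt p\log x_{n-1}))$.
Hoeffding's lemma, \eqref{eq:exp-moment}, and \eqref{eq:Taylor} give
\[
 \E\bigl(E_{k_i}(\mathcal P_{i,n-1})E_{k_i}(-\mathcal P_{i,J})\bigr)
 \le\exp\biggl(C\sum_{p\in I_i}
        \frac{(\log p)^2}{p(\log x_{n-1})^2}\biggr)
   +2^{-k_i}e^{C(1+\sigma_i)}.
\]
By \eqref{eq:errors} and the estimate
$\sum_{p\le x}(\log p)^2/p\ll(\log x)^2$, the product over $i<n$ is
$O(1)$.

Each block $i>n$ contributes at most $\E e^{|\mathcal P_{i,J}|}\le C$.
By Cauchy's inequality and \eqref{eq:high-moment}, block $n$
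contributes at most
\[
 \left(\frac{10}{k_n}\right)^{2s_n}
 \bigl(\E\mathcal P_{n,u}^{4s_n}\bigr)^{1/2}
 \bigl(\E e^{2|\mathcal P_{n,J}|}\bigr)^{1/2}
 \ll\left(\frac{Cs_n}{k_n^2}\right)^{s_n}
 \le(C\theta_n^{1/2})^{s_n}.
\]
Since $s_n\ge1/(2000\theta_n)$ and $\theta_n\le\theta$, we have
$e^{eA/\theta_n}(C\theta_n^{1/2})^{s_n}\le e^{-1/\theta_n}$ once
$\theta$ is small enough. Put $h=J-n$. The model expectations of the
right sides of \eqref{eq:majorant} then have sum
\[
 \ll\sum_{h\ge0}C^he^{-e^h/\theta}
 \le e^{-1/\theta}\sum_{h\ge0}C^he^{1-e^h}\ll e^{-1/\theta}.
 \qedhere
\]
\end{proof}

\subsection{The mollified first moment}

\begin{proposition}\label{prop:first}
There is an absolute constant $\gamma>0$ such that
$\avg{L_\phi M}\ge\gamma$ for every sufficiently small $\theta$ and all
$T$ large in terms of $\theta$.
\end{proposition}
\begin{proof}
By \eqref{eq:norms}, $\norm M\le T^{1/20}$. Corollary~\ref{cor:model}
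and independence give
\begin{equation}\label{eq:first-model}
 \avg{L_\phi M}\ge2(\log x_J)^{1/2}
 \prod_{i=0}^J\E\bigl(\mathcal F_iE_{k_i}(-\mathcal P_{i,J})\bigr)
 +O(T^{-1/20}).
\end{equation}
In the model, $\E a(p)=0$ and $\E a(p^2)=-1$. Therefore
$\E\log\mathcal L_p=-1/(2p)+O(p^{-3/2})$. The term of
$\mathcal P_{i,J}$ indexed by $p$ has mean $O(p^{-3/2})$. Jensen's
inequality gives
\[
 \E\bigl(\mathcal F_ie^{-\mathcal P_{i,J}}\bigr)
 \ge\exp\biggl(-\frac{\sigma_i}2-C\sum_{p\in I_i}p^{-3/2}\biggr).
\]

By \eqref{eq:Taylor} and \eqref{eq:exp-moment}, replacing
$e^{-\mathcal P_{i,J}}$ by $E_{k_i}(-\mathcal P_{i,J})$ changes the
left side by at most $2^{-k_i}e^{C(1+\sigma_i)}$. In view of the lower
bound just proved, the relative change satisfies the same estimate with
a larger $C$. By \eqref{eq:errors}, the product in
\eqref{eq:first-model} is consequently
\[
 \gg\exp\biggl(-\frac12\sum_{p\le x_J}\frac1p\biggr)
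 \gg(\log x_J)^{-1/2},
\]
with absolute implied constants. This proves the proposition.
\end{proof}

\subsection{The proportion of nonzero central values}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$ so small that, for large $T$, the sum in
Proposition~\ref{prop:exceptional} is at most $\gamma/4$. Then
Proposition~\ref{prop:first} gives
$\avg{L_\phi M\,1_{\mathcal G}}\ge3\gamma/4$. Put
\[
 \mathcal S=\{\phi\in\mathcal G:L_\phi M(\phi)\ge\gamma/4\}.
\]
The forms in $\mathcal G\setminus\mathcal S$ contribute at most
$\gamma/4+o(1)$ to this average. By \eqref{eq:pointwise},
\[
 \mu_T(\mathcal S)\ge\gamma':=\tfrac16\gamma e^{-A/\theta}
\]
for large $T$. Every $\phi\in\mathcal S$ has $L_\phi>0$. Moreover,
\eqref{eq:M-good} and \eqref{eq:pointwise} show that
\[
 \log L_\phi=\sum_{i=0}^J\mathcal P_{i,J}(\phi)
 -\frac12\log\log T+O_\theta(1)\qquad(\phi\in\mathcal S).
\]

In the model, $\sum_i\mathcal P_{i,J}$ has mean $O(1)$ and variance
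$O(\log\log T)$. By \eqref{eq:transfer} and \eqref{eq:norms}, its mean
square with respect to $\mu_T$ is also $O(\log\log T)$. If $K$ is large
enough, Chebyshev's inequality shows that \eqref{eq:size} holds on
$\mathcal S$ outside a set of measure at most $\gamma'/3$. By
Lemma~\ref{lem:weight}, there is a fixed $\beta>0$ such that
$\alpha_\phi\le2/\beta$ outside another set of measure at most
$\gamma'/3$.

Let $\mathcal N\subset\B$ be the set of all forms satisfying
\eqref{eq:size}. It does not depend on $T$, and we have shown that
\[
 \sum_{\substack{\phi\in\mathcal N\\t_\phi\le2T}}g_T(t_\phi)
 \ge\frac{\beta\gamma'}6\,\Omega\gg_\theta T^{2-\delta}
\]
for every large $T$. Integrate this inequality over
$T_0/4\le T\le T_0/2$. For each form, the integral of $g_T(t_\phi)$ is
$O(T_0^{1-\delta})$. Hence
\[
 \#\{\phi\in\mathcal N:t_\phi\le T_0\}\gg_\theta T_0^2.
\]
Since $\theta$ is now an absolute constant, this is the second
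assertion of the theorem. The first follows from Weyl's law.
\end{proof}

\end{document}
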